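\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\NS}{NS}
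\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Coherent algebras and noncommutative abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $s$ be an autoequivalence of the derived category of a complex
abelian surface whose action on the numerical Grothendieck group has a
simple dominant eigenvalue. We show that a shift of $s$ preserves a
bounded t-structure, and that the heart is the noncommutative
projective spectrum $\qgr A$ of a finitely generated graded coherent
algebra $A$ of exponential growth. This extends Polishchuk's theorem on
noncommutative tori with real multiplication from curves to surfaces.
The proof rests on a new criterion for coherence, in which a Liouville
inequality along a ray of Bridgeland stability conditions takes the
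place of a Noetherian quotient ring.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$, and our graded algebras are connected, that
is, $A=\C\oplus A_1\oplus A_2\oplus\cdots$. Such an algebra is called
\emph{coherent} if each finitely generated homogeneous right ideal is
finitely presented. In this case the finitely presented graded modules
modulo the finite-dimensional ones form an abelian category $\qgr A$.
Together with the image of $A$ and the shift of grading, this category
is regarded as a noncommutative projective scheme~\cite{AZ,BvdB,pol}.

There are two basic families of non-Noetherian curves in this geometry.
One consists of Piontkovski's projective lines $\PP^1_n$, $n\ge3$, whose
coordinate rings are the regular algebras of global dimension
two~\cite{pi}. The other consists of the noncommutative two-tori with
real multiplication. These were proposed by Manin~\cite{manin} as a real
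quadratic counterpart of elliptic curves with complex multiplication,
and Polishchuk~\cite{pol-rm} showed that their categories of holomorphic
bundles~\cite{PS} have the form $\qgr A$.

Both families arise from a triangulated category $\D$, an object $O$,
and an autoequivalence $s$ that acts hyperbolically on the numerical
Grothendieck group. The coordinate ring is
\begin{equation}\label{eq-A}
   A=\bigoplus_{n\ge0}\Hom(O,s^nO).
\end{equation}
In both cases $\D$ is the derived category of a hereditary category, and
the $s$-invariant t-structure with heart $\qgr A$ is obtained by cutting
at a slope.

In higher dimension coherence is not automatic. Bondal conjectured that
all regular algebras are coherent (see~\cite{pi}), and
G\'elinas~\cite{gel} has found counterexamples in every global dimension
$\ge4$. Most positive results use a Noetherian quotient of $A$ by an
ideal that is free as a module~\cite[Prop.~3.2]{pi}; for related
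criteria see~\cite{pol,min}. The twisted homogeneous coordinate rings of
Artin and Van den Bergh~\cite{AV} are of the form~\eqref{eq-A}, but
their theory requires $s$ to be numerically
quasi-unipotent~\cite{keeler}.

Here we treat the two-dimensional case of real multiplication. Let $X$
be an abelian surface, let $\D=D^b(X)$, and let
$\Lambda=\Z\oplus\NS(X)\oplus\Z$ be the numerical Grothendieck group. We
call an autoequivalence of $\D$ \emph{proximal} if its action on
$\Lambda_\R$ has a simple real eigenvalue whose absolute value
$\lambda$ is greater than $1$ and than that of every other eigenvalue.

\begin{theorem}\label{main}
Let $s$ be a proximal autoequivalence of $D^b(X)$. After $s$ is composed
with a suitable shift, there is an object $O$, a shift of a simple
semihomogeneous vector bundle, such that the algebra
$A=\bigoplus_{n\ge0}\Hom(O,s^nO)$ is finitely generated and coherent.
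\end{theorem}

The scheme defined by $A$ is a noncommutative abelian surface in the
following sense.

\begin{prop}\label{scheme}
Let $s$, $O$ and $A$ be as constructed in the proof of
Theorem~\ref{main}.

(a) The objects $M\in\D$ such that $\Ext^i(O,s^nM)=0$ for all $i\ne0$
and $n\gg0$ form the heart $\cH$ of an $s$-invariant bounded
t-structure. The scheme defined by $A$ is isomorphic to $(\cH,O,s)$.

(b) There is an equivalence $D^b(\qgr A)\simeq D^b(X)$. In particular,
$\qgr A$ is $\Ext$-finite of homological dimension two, and its derived
category has Serre functor $[2]$.

(c) We have $\dim A_n\sim c\lambda^n$ for some $c>0$. Neither the
algebra $A$ nor the category $\qgr A$ is Noetherian.
\end{prop}

\begin{example}\label{ex}
Let $\Theta$ be a principal polarization of $X$ and let $\cS$ be the
Fourier--Mukai transform. Take a line bundle $\mathcal L$ such that the
roots $t_1,t_2$ of the polynomial $(c_1(\mathcal L)-t\Theta)^2$ are
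greater than $2$, and put $s=\cS(\mathcal L\otimes-)$. Write
$\Theta=x_1+x_2$ and $c_1(\mathcal L)=t_1x_1+t_2x_2$ with real
$(1,1)$-classes $x_i$ of square zero. On the span of $1,x_1,x_2,x_1x_2$,
the functor $s$ acts as the tensor product of two matrices in
$SL_2(\R)$ with traces $t_1$ and $t_2$. Its eigenvalues there are
$\alpha_1^{\pm1}\alpha_2^{\pm1}$, where $\alpha_i>1$ and
$\alpha_i+\alpha_i^{-1}=t_i$. The remaining eigenvalues on $\Lambda$ lie
on the unit circle, so $s$ is proximal with $\lambda=\alpha_1\alpha_2$.
If $t_1$ and $t_2$ are conjugate quadratic irrationals, then $X$ has
real multiplication, and $s$ corresponds to an element of the Hilbert
modular group that is hyperbolic at both places.
\end{example}

The difficult case is the one where $s$ has a second eigenvalue outside
the unit circle, as in Example~\ref{ex} with $t_1\ne t_2$. We construct
$\cH$ as a tilt of the heart of a Bridgeland stability condition. The
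degree function on that heart takes a dense set of values in general,
and this blocks the usual argument for the existence of a maximal
torsion subobject. What saves the argument is arithmetic: an object that
crosses the relevant phase has degree bounded away from zero, because
the norm of a nonzero algebraic integer is at least $1$.

The method uses two-dimensional Serre duality in an essential way. We
prove nothing about abelian varieties of higher dimension, or about the
Artin--Schelter conjecture recalled in~\cite{pi}.

In section~\ref{s-back} we collect the facts we need on ample sequences,
stability conditions and semihomogeneous bundles.
Section~\ref{s-crit} contains the criterion. In
section~\ref{s-prox} we apply it to a proximal autoequivalence and
obtain the heart $\cH$. In section~\ref{s-scheme} we show that $s$ is
ample on $\cH$, and we prove Theorem~\ref{main} and
Proposition~\ref{scheme}.

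\section{Background}\label{s-back}

\subsection{Coherence and ample sequences}

Let $\cH$ be a $\Hom$-finite abelian category with an autoequivalence
$s$ and an object $O$ such that $\Hom(O,O)=\C$. We write $M(n)=s^nM$ and
$\Gamma(M)=\bigoplus_{n\ge0}\Hom(O(-n),M)$. Then $A=\Gamma(O)$ is the
algebra~\eqref{eq-A}, and $\Gamma(M)$ is a graded right $A$-module.

\begin{theorem}[{\cite[Th.~2.4]{pol}}]\label{ample}
Suppose that
\begin{enumerate}
\item[(A1)] for every epimorphism $M\to M'$ in $\cH$, the map
$\Gamma(M)\to\Gamma(M')$ is surjective in all large degrees;
\item[(A2)] for every $n_0$, each object of $\cH$ is a quotient of a
finite direct sum of objects $O(-n)$ with $n\ge n_0$.
\end{enumerate}
Then $A$ is finitely generated and coherent, and $\Gamma$ induces an
equivalence $\cH\simeq\qgr A$ that takes $O$ to the image of $A$ and $s$
to the shift of grading.
\end{theorem}

The first assertion is easy to see. By (A1) and (A2), the algebra $A$
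and all the modules $\Gamma(M)$ are finitely generated. A map $f$ of
finitely generated free modules comes from a morphism in $\cH$. If $K$
is the kernel of that morphism, then $\ker f$ agrees with $\Gamma(K)$ in
large degrees, so it is finitely generated.

\subsection{Stability conditions}

We use locally finite stability conditions $\sigma=(Z,\cP)$ in the sense
of~\cite{br1}. For a nonzero object $M$, let $\phi^-(M)\le\phi^+(M)$ be
the extreme phases of its Harder--Narasimhan filtration. They depend
continuously on $\sigma$, and $\Hom(M,M')=0$ if
$\phi^-(M)>\phi^+(M')$. The heart of $\sigma$ is $\cA=\cP(0,1]$. If $M'$
is a nonzero quotient of $M$ in $\cA$, then $\phi^-(M')\ge\phi^-(M)$. The
following two facts are standard.

\begin{lemma}\label{standard}
(a) For each $M\in\cA$, the function $\re Z$ is bounded below on the
subobjects of $M$.

(b) If $\im Z$ is constant along a continuous path of stability
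conditions, then so is the heart.
\end{lemma}

\begin{proof}
(a) Let $T\subset M$ be the part of the Harder--Narasimhan filtration
with phases $>1/2$, and let $S\subset M$. The object $S/(S\cap T)$ has
phases $\le1/2$, and $T/(S\cap T)$ has phases $>1/2$. Hence
$\re Z(S)\ge\re Z(S\cap T)\ge\re Z(T)$.

(b) It suffices to compare $\sigma$ and $\sigma'$ with $\im Z=\im Z'$
whose phases differ by less than $1/8$. Let $M\in\cP'(0,1]$, and take
the triangle $M_+\to M\to M_-$ in which $M_+$ has positive
$\sigma$-phases and $M_-\in\cP(-1/8,0]$. Both $M$ and $M_+[1]$ have
positive $\sigma'$-phases, so $M_-\in\cP'(0,1/8)$. Since
$\im Z'(M_-)=\im Z(M_-)\le0$, we get $M_-=0$. Thus
$\cP'(0,\infty)\subset\cP(0,\infty)$, and equality holds by symmetry.
\end{proof}

\subsection{Abelian surfaces}

The category $\D=D^b(X)$ has Serre functor $[2]$. The class of $M$ in
$\Lambda$ is $v(M)=\mathrm{ch}(M)$. The Mukai form
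$\la v(M),v(M')\ra=-\chi(M,M')$ is symmetric of signature $(2,\rho)$,
where $\rho=\rk\NS(X)$. The linear maps $Z:\Lambda_\R\to\C$ with
negative definite kernel form an open set with two connected components,
which are interchanged by complex conjugation.

\begin{theorem}[{\cite[\S15]{br2}}]\label{bridgeland}
One of these components, $P^+$, has as its universal cover a connected
component $\Stab^\dagger$ of the space of numerical stability conditions
on $\D$. The deck group is generated by $[2]$, and every autoequivalence
of $\D$ preserves $\Stab^\dagger$. Every stable object $M$ satisfies
$\la v(M),v(M)\ra\ge0$.
\end{theorem}

Let $Y$ be the dual abelian surface, and let $P_\alpha$ be the line
bundle on $X$ that corresponds to $\alpha\in Y$. Tensoring with
$P_\alpha$ acts trivially on $\Stab^\dagger$, since it acts trivially on
$\Lambda$ and fixes the stability conditions constructed in~\cite{br2}
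from slope stability.

A nonzero coherent sheaf $E$ is \emph{semihomogeneous} if the pairs
$(x,\alpha)\in X\times Y$ with $t_x^*E\simeq E\otimes P_\alpha$ form a
group of dimension two. The slope of a vector bundle $E$ is
$\delta(E)=c_1(E)/\rk E\in\NS(X)_\Q$. We need the following results of
Mukai~\cite{muk1,muk2}; for (S1) and (S2) see also~\cite{orlov}
and~\cite[\S4]{YY}.

\begin{enumerate}
\item[(S1)] Derived equivalences of abelian surfaces, and tensoring with
semihomogeneous bundles, take shifts of semihomogeneous sheaves to
shifts of semihomogeneous sheaves.
\item[(S2)] If $E,E'$ are semihomogeneous sheaves with
$\chi(E,E')\ne0$, then $\Ext^i(E,E')\ne0$ for exactly one $i$.
\item[(S3)] A semihomogeneous bundle $E$ has $v(E)=(\rk E)e^{\delta(E)}$.
After pullback by an isogeny, it is filtered by numerically equivalent
line bundles. Hence its restriction to any smooth curve $C$ is
semistable of slope $\delta(E)\cdot C$.
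\item[(S4)] For $D\in\NS(X)$ and $N\ge1$ there is a simple
semihomogeneous bundle $E$ of slope $D/N$. It satisfies
$t_{Nx}^*E\simeq E\otimes P_{\varphi_D(x)}$ for all $x\in X$, where
$\varphi_D:X\to Y$ is the homomorphism attached to $D$.
\end{enumerate}
The homomorphism $\varphi_D$ has degree $(D^2/2)^2$. So if $D^2/2$ is
prime to $N$, then (S4) gives
\begin{equation}\label{eq-torsion}
  E\otimes P_\alpha\simeq E\quad\text{for all $\alpha$ in the
  $N$-torsion subgroup $Y[N]$.}
\end{equation}
Finally, a simple semihomogeneous bundle is stable for every numerical
stability condition~\cite[\S2]{FLZ}.

\section{A criterion for coherence}\label{s-crit}

In this section $\D$ is any $\Hom$-finite triangulated category with
Serre functor $[2]$. Let $\sigma_a=(Z_a,\cP_a)$, $a\ge1$, be a
continuous family of stability conditions such that $d=\im Z_a$ does not
depend on $a$. By Lemma~\ref{standard}(b) they have a common heart
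$\cA$, and $d\ge0$ on $\cA$. We write $\phi_a$ for the phase with
respect to $\sigma_a$.

The next statement produces a heart in which the analogue of Serre's
vanishing theorem holds. This is what condition (A1) of
Theorem~\ref{ample} requires.

\begin{prop}\label{criterion}
Let $\cG_0,\cG_1,\dots$ be classes of nonzero objects of $\cA$. Suppose
that the following conditions hold.
\begin{enumerate}
\item[(i)] Each $G\in\cG_m$ is $\sigma_a$-semistable for all $a$, and
$\phi_a(G)>1/2$ for $a\gg0$. Moreover,
$\sup_{G\in\cG_m}\phi_1(G)\to0$ as $m\to\infty$.
\item[(ii)] For each $n$, we have $\Ext^1(\cG_m,\cG_n)=0$ for $m\gg0$.
\item[(iii)] There is $c>0$ such that $|Z_1(M)|\ge c$ for every nonzero
$\sigma_1$-semistable $M$, and such that $d(M)\ge c$ whenever $M\ne0$ is
$\sigma_a$-semistable of phase $1/2$ for some $a$.
\end{enumerate}
Then $\D$ has a bounded t-structure whose heart $\cH$ contains all the
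classes $\cG_m[-1]$ and has the following property: for each $M\in\cH$,
$$
   \Ext^i(\cG_m[-1],M)=0\qquad\text{for all $i\ne0$ and $m\gg0$.}
$$
Moreover, $\cH$ is the tilt $\la\cF,\cT[-1]\ra$ of $\cA$ at a torsion
pair $(\cT,\cF)$.
\end{prop}

\begin{proof}
Call an object of $\cA$ \emph{elementary} if it is a nonzero quotient of
an object of some $\cG_m$. We first show that no $M\in\cA$ has an
infinite chain of subobjects $0=M_0\subset M_1\subset\cdots$ with
elementary quotients $Q_j=M_{j+1}/M_j$.

By (i), we have $\phi_a^-(Q_j)>1/2$ for $a\gg0$. Suppose that
$\phi_1^-(Q_j)\le1/2$. By continuity, $\phi_a^-(Q_j)=1/2$ for some $a$.
Then $Q_j$ has a $\sigma_a$-semistable quotient of phase $1/2$, so
$d(Q_j)\ge c$ by (iii). This can happen for at most $d(M)/c$ indices
$j$.

For every other $j$, all the $\sigma_1$-semistable factors of $Q_j$ have
phases in $(1/2,1]$. Therefore $\re Z_1(Q_j)\le0$, and (iii) gives
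$$
   d(Q_j)-\re Z_1(Q_j)\ge c .
$$
Since $\sum_jd(Q_j)\le d(M)$, an infinite chain would have
$\re Z_1(M_j)\to-\infty$. This contradicts Lemma~\ref{standard}(a).

Let $\cT$ consist of the objects that have a finite filtration with
elementary quotients. Let $\cF$ consist of the objects $F\in\cA$ with
$\Hom(\cG_m,F)=0$ for all $m$. Clearly $\Hom(\cT,\cF)=0$. Given
$M\in\cA$, take a chain $M_0\subset\dots\subset M_r$ as above that
cannot be prolonged. Then $M_r\in\cT$ and $M/M_r\in\cF$. So $(\cT,\cF)$
is a torsion pair, and $\cH=\la\cF,\cT[-1]\ra$ is the heart of a bounded
t-structure~\cite{HRS}. It contains $\cG_m[-1]$.

It remains to prove the vanishing. By Serre duality, $\Ext^i$ between
objects of $\cA$ vanishes unless $0\le i\le2$. A nonzero $S\in\cA$ has
$\phi_1^-(S)>0$, so (i) gives $\Hom(S,\cG_m)=0$ for $m\gg0$. Dually,
\begin{equation}\label{eq-ext2}
   \Ext^2(\cG_m,S)=0\qquad\text{for $S\in\cA$ and $m\gg0$.}
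\end{equation}
Hence for $F\in\cF$ and $m\gg0$, only $\Ext^1(\cG_m,F)$ can be nonzero.

Now let $Q=G'/S$ be elementary, with $G'\in\cG_n$. For $G\in\cG_m$ there
is an exact sequence
$$
   \Ext^1(G,G')\to\Ext^1(G,Q)\to\Ext^2(G,S).
$$
Its outer terms vanish for $m\gg0$, by (ii) and~\eqref{eq-ext2}. Hence
for $T\in\cT$ and $m\gg0$, only $\Hom(\cG_m,T)$ can be nonzero. Every
object of $\cH$ is an extension of some $T[-1]$ by some $F$, so the
claim follows.
\end{proof}

\section{Proximal autoequivalences}\label{s-prox}

From now on $\D=D^b(X)$ and $s$ is proximal. Replacing $s$ by $s[1]$ if
necessary, we assume that its dominant eigenvalue is $\lambda>1$. Since
$s$ is an isometry, $\lambda^{-1}$ is a simple eigenvalue too. Let
$w_+$ and $w_-$ be eigenvectors for $\lambda$ and $\lambda^{-1}$. They
span a hyperbolic plane, and its orthogonal complement
$L\subset\Lambda_\R$ has signature $(1,\rho-1)$. All eigenvalues of $s$
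on $L$ have absolute value strictly between $\lambda^{-1}$ and
$\lambda$. Write $w_L$ for the component of $w$ in $L$. There are linear
forms $p,p'$ vanishing on $L$ such that
$$
  p(sw)=\lambda p(w),\qquad p'(sw)=\lambda^{-1}p'(w),\qquad
  \la w,w\ra=p(w)p'(w)+\la w_L,w_L\ra .
$$
Fix a Euclidean norm on $\Lambda_\R$. The arithmetic input to the proof
is the following inequality of Liouville type.

\begin{lemma}\label{liouville}
There is $\varepsilon>0$ such that
$|p(w)p'(w)|+\|w_L\|^2\ge\varepsilon$ for all nonzero $w\in\Lambda$.
\end{lemma}

\begin{proof}
The number $\lambda$ is an algebraic unit, so the product of the
absolute values of its conjugates is $1$. An isometry of $L$ has at most
one eigenvalue inside the unit circle, and here its absolute value
exceeds $\lambda^{-1}$. Hence $\lambda^{-1}$ is a conjugate of
$\lambda$.

Since $\lambda$ is a simple eigenvalue, some nonzero multiple $\tilde p$
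of $p$ maps $\Lambda$ into the ring of integers of $\Q(\lambda)$. The
Galois conjugates of $\tilde p$ are eigenforms of $s$ for the conjugates
of $\lambda$. One of them is $\tilde p$, one is a nonzero multiple of
$p'$, and the others depend only on $w_L$. Therefore
$$
  N_{\Q(\lambda)/\Q}\,\tilde p(w)
     =\kappa\,p(w)p'(w)\,\ell_1(w_L)\cdots\ell_r(w_L)
$$
for a constant $\kappa\ne0$ and complex linear forms $\ell_i$. If
$p(w)\ne0$, the left side is a nonzero integer, so $|p(w)p'(w)|$ and
$\|w_L\|$ cannot both be small. If $p(w)=0$, then $p'(w)=0$ by
conjugacy, and $w_L=w$ is a nonzero lattice vector.
\end{proof}

The vectors $u\in L$ with $\la u,u\ra>0$ form two opposite convex cones.
For such a $u$ and for $a>0$, put
$$
   Z_{a,u}(w)=a\,p(w)+a^{-1}p'(w)+i\la u,w\ra .
$$
The kernel of $Z_{a,u}$ is negative definite. Let $L^+$ be the cone for
which $Z_{a,u}\in P^+$. The set $\R_{>0}\times L^+$ is contractible, so
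by Theorem~\ref{bridgeland} these central charges lift to a continuous
family $\sigma_{a,u}\in\Stab^\dagger$. We have
$Z_{a,u}\circ s=Z_{\lambda a,s^{-1}u}$. Since $s$ preserves
$\Stab^\dagger$, it preserves $L^+$, and it carries the family
$\sigma_{a,u}$ to itself up to an even shift. We compose $s$ with an
even shift, once and for all, so that
\begin{equation}\label{eq-equiv}
   \phi^{\pm}_{a,u}(sM)=\phi^{\pm}_{\lambda a,\,s^{-1}u}(M)
   \qquad\text{for all nonzero $M$.}
\end{equation}

Consider the isotropic vectors $g\in\Lambda_\R$ with
\begin{equation}\label{eq-type}
   p(g)<0<p'(g),\qquad g_L\in L^+ .
\end{equation}
They form a nonempty open subset of the isotropic cone. The multiples of
the vectors $e^\xi$, $\xi\in\NS(X)_\R$, are dense in that cone. So the
set $\Omega$ of those $\xi$ for which $e^\xi$ or $-e^\xi$
satisfies~\eqref{eq-type} is nonempty and open.

Let $E$ be a simple semihomogeneous bundle with slope in $\Omega$. Some
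shift $G$ of $E$ has class $g=v(G)$ satisfying~\eqref{eq-type}. Then
$\im Z_{a,u}(g)>0$ for all $a>0$ and $u\in L^+$. Since $G$ is always
stable, we can adjust it by an even shift so that
$0<\phi_{a,u}(G)<1$ for all $a$ and $u$. Put
$$
   O=G[-1],\qquad O_\alpha=O\otimes P_\alpha,\qquad M(n)=s^nM .
$$

\begin{theorem}\label{heart}
There is a bounded t-structure on $\D$ whose heart $\cH$ has the
following properties.

(a) For each $M\in\cH$ there is $m_0$ such that
$\Ext^i(O_\alpha(-m),M)=0$ for all $i\ne0$, $m\ge m_0$ and
$\alpha\in Y$.

(b) If $M\in\cH$ and $\Hom(O(-m),M)=0$ for $m\gg0$, then $M=0$.

(c) An object $M\in\D$ lies in $\cH$ if and only if
$\Ext^i(O(-m),M)=0$ for all $i\ne0$ and $m\gg0$. In particular,
$s\cH=\cH$. Moreover, $O_\alpha\in\cH$ for all $\alpha$.
\end{theorem}

\begin{proof}
We take $u=g_L$, $\sigma_a=\sigma_{a,u}$ and
$\cG_m=\{s^{-m}(G\otimes P_\alpha)\mid\alpha\in Y\}$, and check the
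hypotheses of Proposition~\ref{criterion}. Here $d(w)=\la u,w\ra$.

By~\eqref{eq-equiv}, the objects of $\cG_m$ are $\sigma_a$-stable with
phase in $(0,1)$. Their central charge is
$$
   a\lambda^{-m}p(g)+a^{-1}\lambda^mp'(g)+i\la u,s^{-m}g_L\ra .
$$
For fixed $m$ and large $a$ the real part is negative. For $a=1$ and
$m\to\infty$ the real part is asymptotic to $\lambda^mp'(g)$, while the
imaginary part is $o(\lambda^m)$. This proves (i).

Next, we have
\begin{equation}\label{eq-chi}
   -\la s^{-m}g,g\ra=-\tfrac12\,p(g)p'(g)\,\lambda^m+o(\lambda^m),
\end{equation}
which is positive for $m\gg0$. By (S1) and (S2), the $\Ext$ groups from
an object of $\cG_m$ to an object of $\cG_0$ are then concentrated in
one even degree. This degree is $0$ or $2$. By (i) we have
$\Hom(\cG_0,\cG_m)=0$ for $m\gg0$, so Serre duality rules out the degree
$2$. Thus
\begin{equation}\label{eq-pure}
   \Ext^i(O_\alpha(-m),O_\beta)=0\qquad
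   \text{for all $i\ne0$, all $\alpha,\beta\in Y$, and $m\gg0$,}
\end{equation}
with a bound on $m$ independent of $\alpha$ and $\beta$. Applying powers
of $s$ gives (ii).

It suffices to check (iii) for stable objects. Their classes $w$ satisfy
$\la w,w\ra\ge0$. The kernel of $Z_1$ is negative definite, so
$\|w\|\le\mathrm{const}\cdot|Z_1(w)|$ for such $w$. This gives the first
bound. Suppose now that $w$ is the class of a $\sigma_a$-stable object
of phase $1/2$. Then $ap(w)+a^{-1}p'(w)=0$, so $p(w)p'(w)\le0$ and
$$
    \la w_L,w_L\ra\ge|p(w)p'(w)| .
$$
Since $d(w)>0$, the vector $w_L$ lies in the closure of $L^+$. On that
closed cone, $\|w_L\|\le\mathrm{const}\cdot\la u,w_L\ra$. Hence
$$
    |p(w)p'(w)|+\|w_L\|^2\le\mathrm{const}\cdot d(w)^2,
$$
with a constant independent of $a$ and $w$. Lemma~\ref{liouville} now
gives the second bound in (iii).

Proposition~\ref{criterion} provides a heart $\cH=\la\cF,\cT[-1]\ra$
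that contains the objects $O_\alpha$ and satisfies (a).

To prove (b), write $M$ as an extension of $T[-1]$ by $F$, with
$T\in\cT$ and $F\in\cF$. By (a), both $F$ and $T[-1]$ satisfy the
hypothesis of (b). So if $w$ is the class of $F$ or of $T$, then
$$
   0=\la s^{-m}g,w\ra=\tfrac12\lambda^mp'(g)p(w)
      +\tfrac12\lambda^{-m}p(g)p'(w)+\la s^{-m}g_L,w\ra
$$
for $m\gg0$. The three summands are linear recurrence sequences with
disjoint sets of nonzero characteristic roots. Hence each of them
vanishes for all $m\in\Z$. It follows that $p(w)=p'(w)=\la u,w\ra=0$,
that is, $Z_1(w)=0$. Since $F$ and $T$ belong to $\cA$, both are zero.

Finally, let $M\in\D$ have cohomology objects $M^i\in\cH$. By (a), we
have $\Ext^i(O(-m),M)\simeq\Hom(O(-m),M^i)$ for $m\gg0$. So (c) follows
from (b).
\end{proof}

\section{Noncommutative abelian surfaces}\label{s-scheme}

Condition (A1) of Theorem~\ref{ample} follows from
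Theorem~\ref{heart}(a). We will verify (A2) for a suitable bundle $E$.
The argument adapts to the heart $\cH$ the Fourier--Mukai approach to
global generation due to Kempf and to Pareschi and Popa~\cite{PP}. Fix a
very ample class $H$ on $Y$.

\begin{lemma}\label{sections}
Let $W$ be a semihomogeneous bundle on $Y$ with $\delta(W)\cdot H<N^2$.
Then no nonzero section of $W$ vanishes at all points of $Y[N]$.
\end{lemma}

\begin{proof}
Take a smooth curve in $|H|$ through the origin, and let $C$ be its
preimage under multiplication by $N$. Then $C$ is a smooth curve of
class $N^2H$, and it contains the $N^4$ points of $Y[N]$. By (S3), the
bundle $W|_C$ is semistable of slope less than $N^4$. So a section that
vanishes on $Y[N]$ vanishes on $C$. Such curves cover a dense subset of
$Y$.
\end{proof}

Let $\cS:D^b(X)\to D^b(Y)$ be the Fourier--Mukai equivalence, normalized
so that the derived fibre of
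$$
   \Phi(M)=\cS(O^\vee\otimes M)
$$
at $\alpha\in Y$ is $\mathrm{RHom}(O_\alpha,M)$. The functor $\Phi$ is
faithful, because the identity functor is a direct summand of
$O\otimes O^\vee\otimes-$.

Call $M$ \emph{acyclic} if $\Ext^i(O_\alpha,M)=0$ for all $i\ne0$ and
all $\alpha$. In this case $\Phi(M)$ is a vector bundle with fibres
$\Hom(O_\alpha,M)$. By~\eqref{eq-pure} and Serre duality, $O(-m)[2]$ is
acyclic for $m\gg0$. By (S1), the bundle
$$
   W_m=\Phi(O(-m)[2])
$$
is semihomogeneous.

\begin{lemma}\label{generation}
Let $M\in\cH$ be acyclic. Suppose that for $m\gg0$, no nonzero map
$\Phi(M)\to W_m$ vanishes at all points of $Y[N]$. Then the evaluation
map
$$
    \bigoplus_{\alpha\in Y[N]}\Hom(O_\alpha,M)\otimes O_\alpha\to M
$$
is an epimorphism in $\cH$.
\end{lemma}

\begin{proof}
By Theorem~\ref{heart}(a,b), it is enough to show that this map becomes
surjective under $\Hom(O(-m),-)$ for $m\gg0$. Suppose that it does not.
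Serre duality then gives a nonzero morphism $\eta:M\to O(-m)[2]$ such
that $\eta\circ f=0$ for all $f:O_\alpha\to M$ with $\alpha\in Y[N]$.
The map $\Phi(\eta):\Phi(M)\to W_m$ is nonzero, and its fibre at
$\alpha$ is $f\mapsto\eta\circ f$. So it vanishes on $Y[N]$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\xi\in\NS(X)_\R$ and $w\in\Lambda_\R$ with $\la e^\xi,w\ra\ne0$,
let $\delta_\xi(w)\in\NS(Y)_\R$ be the first Chern class of
$\cS(e^{-\xi}w)$ divided by its rank. This is continuous in $(\xi,w)$,
and it does not change when $w$ is rescaled. If $E$ has slope $\xi$ and
$M$ is acyclic and nonzero, then $\delta(\Phi(M))=\delta_\xi(v(M))$. For
$\xi\in\Omega$ we have $\la e^\xi,w_\pm\ra\ne0$ by~\eqref{eq-type}, so
$$
    \Delta(\xi)=\bigl(\delta_\xi(w_-)-\delta_\xi(w_+)\bigr)\cdot H
$$
is a continuous function on $\Omega$.

Choose a nonempty open set $\Omega_0\subset\Omega$ on which $\Delta$ is
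bounded, and an ample class $D_0$ on $X$. Let $N$ be a large prime. Then
$\Delta<N^2$ on $\Omega_0$, and $\Omega_0$ contains three points of the
form $(D'+jD_0)/N$ with $D'\in\NS(X)$ and $j=0,1,2$. The polynomial
$(D'+jD_0)^2/2$ in $j$ has at most two roots modulo $N$. So we can find
$\xi=D/N\in\Omega_0$ with $D^2/2$ prime to $N$. Let $E$ be a simple
semihomogeneous bundle of slope $\xi$, and define $O$ and $\cH$ as in
section~\ref{s-prox}. By~\eqref{eq-torsion}, we have $O_\alpha\simeq O$
for $\alpha\in Y[N]$.

As $k\to\infty$, the vectors $\lambda^{-k}s^kg$ and
$\lambda^{-k}s^{-k}g$ converge to nonzero multiples of $w_+$ and $w_-$.
In particular, $\delta(W_m)\to\delta_\xi(w_-)$. By~\eqref{eq-pure}, the
objects $O_\beta(k)$ are acyclic for $k\gg0$. The bundles
$V_{\beta,k}=\Phi(O_\beta(k))$ are semihomogeneous. Their slopes do not
depend on $\beta$ and converge to $\delta_\xi(w_+)$.

Fix a large $k>0$. For all $\beta$ and $m\gg0$, the semihomogeneous
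bundle $W=V_{\beta,k}^\vee\otimes W_m$ satisfies
$\delta(W)\cdot H<N^2$. By Lemmas~\ref{sections} and~\ref{generation},
each $O_\beta(k)$ is a quotient in $\cH$ of a finite sum of copies of
$O$. Equivalently,
\begin{equation}\label{eq-gen}
  \text{each $O_\beta$ is a quotient of a finite sum of copies of
  $O(-k)$.}
\end{equation}

Now let $M\in\cH$. For $n\gg0$ the object $M(n)$ is acyclic, by
Theorem~\ref{heart}(a). Fix such an $n$, and embed the vector bundle
$\Phi(M(n))^\vee$ in $\cO_Y(tH)^{\oplus r}$ for some $t$ and $r$. A
nonzero map $\Phi(M(n))\to W_m$ that vanishes on $Y[N']$ gives a nonzero
section of $W_m(tH)$ that vanishes on $Y[N']$. The slopes of the bundles
$W_m(tH)$ are bounded. So by Lemma~\ref{sections}, for $N'$ large there
is no such map for any $m\gg0$. By Lemma~\ref{generation}, $M(n)$ is a
quotient of a finite sum of objects $O_\beta$. Then~\eqref{eq-gen} shows
that $M$ is a quotient of a finite sum of copies of $O(-n-k)$.

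This proves (A2). By Theorem~\ref{ample}, the algebra $A$ is finitely
generated and coherent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{scheme}]
Part (a) follows from Theorems~\ref{heart}(c) and~\ref{ample}.

(b) Let $M,M'\in\cH$ and $i>0$. For $n\gg0$ there is an epimorphism
$O(-n)^{\oplus r}\to M$, and $\Ext^i(O(-n),M')=0$. So every morphism
$M\to M'[i]$ in $\D$ is killed by an epimorphism onto $M$.
By~\cite[Prop.~3.1.16]{BBD}, the realization functor $D^b(\cH)\to\D$ is
an equivalence. Serre duality gives $\Ext^i(M,M')=0$ for $i>2$, and
$\Ext^2(O,O)\ne0$.

(c) By~\eqref{eq-pure}, for $n\gg0$ we have
$\dim A_n=-\la s^{-n}g,g\ra$. So the asymptotic formula
is~\eqref{eq-chi}. An algebra of exponential growth is not
Noetherian~\cite{SZ}.

Suppose that $O$ were a Noetherian object, and let $I\subset A$ be a
homogeneous right ideal. The images of the morphisms $O(-n)\to O$ that
belong to $I$ generate a subobject $M\subset O$, and finitely many of
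these morphisms already generate it. They generate a right ideal
$I'\subset I\subset\Gamma(M)$, and $I'$ agrees with $\Gamma(M)$ in large
degrees by (A1). So $I$ would be finitely generated and $A$ would be
right Noetherian, a contradiction.
\end{proof}

\begin{rema}
The heart $\cH$ does not depend on the bundle $E$. Let $O'$ and $\cH'$
come from another simple semihomogeneous bundle with slope in $\Omega$.
The proof of~\eqref{eq-pure} applies to the pair $O,O'$ and shows that
$O'\in\cH$. Then $\Ext^{i}(O'(-m),M)=0$ for all $M\in\cH$ and $i<0$, so
$M$ has no $\cH'$-cohomology in negative degrees. By symmetry, the two
t-structures coincide. Thus the category $\qgr A$ depends only on the
pair $(X,s)$.
\end{rema}

\end{document}
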